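\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\theexample}{\Roman{example}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Hilbert series, WZ-pairs and rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of K.C. Au on the number of independent series with harmonic numbers that can be extracted from a Wilf-Zeilberger pair. The Hilbert series in question are those of rings of invariants. We determine them for a whole cone of accelerations of $\zeta(3)$ coming from Dougall's sum, and find exactly one exception to the product formula.
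\end{abstract}

\maketitle

Many fast series for zeta values have companions with harmonic numbers $H_n^{(r)}=\sum_{k\le n}k^{-r}$. With $a_n=(-1)^n\binom{2n}{n}^{-5}$ and $p(n)=205n^2-160n+32$, the series of Amdeberhan and Zeilberger \cite{AZ}
$$\sum_{n\ge1}a_n\frac{p(n)}{n^5}=-2\zeta(3)$$
is accompanied by four identities of weights $4$ to $7$, conjectured by Z.W. Sun \cite{Sun} and now theorems (\cite{Wei}, \cite{Au1}), and by the recent formula of Au \cite{Au3}
$$\sum_{n\ge1}a_n\Bigl(\frac{2240n^2-1755n+351}{n^{10}}-\frac{(11H_n^{(5)}-H_{2n}^{(5)})\,p(n)}{n^5}\Bigr)=-4\zeta(5,3)-\frac{\pi^8}{4725}.$$

All of them are linear combinations of Taylor coefficients of one identity $\sum_n S(u;n)=f(u)$, which has five parameters $u$ and comes from a Wilf-Zeilberger (WZ) pair. Let $V_N(S)$ be the $\Q$-span of the sequences that occur in $S(u;n)$ as coefficients of monomials of degree $N$. Its dimension is the number of independent identities of weight $N+3$ produced by the pair. Put $h_S(t)=\sum_N\dim V_N(S)\,t^N$. Au \cite[Section 1.4]{Au3} conjectured that for the above family
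\begin{equation}\label{conjA}\tag{A}
h_S(t)=\frac1{(1-t)(1-t^2)(1-t^3)(1-t^4)(1-t^5)},
\end{equation}
and \cite[Example I]{Au3} that for the five-parameter form of Ap\'ery's series for $\zeta(3)$
\begin{equation}\label{conjB}\tag{B}
h_S(t)=\frac1{(1-t)^2(1-t^2)(1-t^3)(1-t^4)}.
\end{equation}
He also suggested that a graded algebra lies behind these formulas.

In this article we find the algebra and prove both conjectures. For any hypergeometric summand with parameters, the graded dual of $\bigoplus_N V_N(S)$ is an explicit module over an algebra of power sums (Theorem \ref{module}). The two families above belong to an infinite set of accelerations of one series, indexed by directions $v=(v_1,\dots,v_5)$. We show that the module is the ring of polynomials invariant under the permutations fixing $v$ (Theorem \ref{main}), with one exception. The exception is Amdeberhan's series of rate $-1/27$, whose Hilbert series we compute in Example \ref{ex3}; it is not of product form. Example \ref{ex4} treats a family with half-integer parameters, for which \cite{Au3} tabulates the dimensions up to $N=6$.

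The earlier work closest to ours is of three kinds.
\begin{itemize}
\item Accelerations of Dougall's ${}_5F_4$ sum. These were developed by Chu and Zhang \cite{CZ}, and placed in the framework of WZ-seeds by Au \cite{Au2}.
\item Coefficient extraction from such formulas (Chu \cite{Chu}, Wei \cite{Wei}, Au \cite{Au1}, \cite{Au3}). The dimensions in \cite{Au3} were found by computer, one degree at a time.
\item Symmetries of very-well-poised series. They go back to Whipple and Bailey \cite{Bailey} and are used in irrationality proofs \cite{Zud}. An $S_5$-symmetry of a different family, related to a series for $\zeta(5)$, is reported in \cite[Section 1.4]{Au3}.
\end{itemize}

Our results count summands. Au has a separate conjecture, that the dimensions of the spaces of multiple zeta values spanned by the \textit{sums} have a rational generating function. It involves linear independence of real numbers, and we do not settle it.

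\section{Preliminaries}

\subsection{Harmonic numbers}
For $\gamma\in\Q\cap(0,1]$ and $r\ge1$ let $H_n^{(r)}(\gamma)=\sum_{k=0}^{n-1}(k+\gamma)^{-r}$. With $(a)_n=\Gamma(a+n)/\Gamma(a)$, we have near $\ell=0$
\begin{equation}\label{poch}
(\gamma+\ell)_n=(\gamma)_n\exp\Bigl(\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,\ell^r H_n^{(r)}(\gamma)\Bigr).
\end{equation}
The next lemma is known (\cite{Karr}, \cite{AS}). Its proof is short, so we include it.

\begin{lemma}\label{indep}
If a polynomial over $\Q(n)$ in the $H_n^{(r)}(\gamma)$ vanishes for all large integers $n$, then it is the zero polynomial.
\end{lemma}
\begin{proof}
Such polynomials form a proper ideal of $\Q(n)[Y_{r,\gamma}]$, where we keep finitely many variables. The ideal is stable under $\sigma:n\mapsto n+1$, $Y_{r,\gamma}\mapsto Y_{r,\gamma}+(n+\gamma)^{-r}$. Suppose it is nonzero. Choose a monic element $P$ with the least leading monomial in a graded monomial order, and let $d\ge1$ be its degree. Since $\sigma P-P$ involves only smaller monomials, $\sigma P=P$.

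The derivatives $\partial/\partial Y_{r,\gamma}$ commute with $\sigma$. Applying $d-1$ of them, we get a $\sigma$-invariant polynomial $\sum c_{r,\gamma}Y_{r,\gamma}+g(n)$ of degree one. The $c_{r,\gamma}$ are then constants, and
$$\sum c_{r,\gamma}(n+\gamma)^{-r}=g(n)-g(n+1).$$
In the partial fraction expansion of the right side, the coefficients of $(n+\gamma+j)^{-r}$, $j\in\Z$, add up to zero. So every $c_{r,\gamma}$ is zero, a contradiction.
\end{proof}

\subsection{The module attached to a summand}
Let $u=(u_1,\dots,u_d)$ and consider
\begin{equation}\label{general}
S(u;n)=R(u;n)\,\kappa^n\prod_j\bigl(\gamma_j+\ell_j(u)\bigr)_n^{\epsilon_j}\qquad(n\ge1).
\end{equation}
Here $\kappa\in\Q^\times$, $\gamma_j\in\Q\cap(0,1]$, $\epsilon_j=\pm1$, the $\ell_j$ are linear forms over $\Q$, and $R\in\Q(u,n)$ has a denominator that does not vanish at $u=0$ for any integer $n\ge1$. Write $S_N$, $R_N$ for the homogeneous parts of degree $N$ in $u$, and define graded subspaces of $\Q[u]$ by
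$$\cM=\operatorname{span}_\Q\{S_N(u;n):N\ge0,\ n\ge1\},\qquad \cE=\operatorname{span}_\Q\{R_N(u;n):N\ge0,\ n\ge1\}.$$
A linear functional $\lambda$ on $\cM_N$ gives the sequence $n\mapsto\lambda(S_N(u;n))$. This is an isomorphism $\cM_N^*\cong V_N(S)$. Hence $h_S$ is the Hilbert series of $\cM$, and it is unchanged by an invertible linear change of parameters.

Let $\cA\subset\Q[u]$ be the $\Q$-algebra generated by the signed power sums
$$p_{r,\gamma}=\sum_{j:\ \gamma_j=\gamma}\epsilon_j\,\ell_j^{\,r}\qquad(r\ge1).$$

\begin{theorem}\label{module}
$\cM$ is the $\cA$-module generated by $\cE$.
\end{theorem}
\begin{proof}
Let $\lambda$ be a linear functional on $\Q[u]_N$. By \eqref{poch}, $\lambda(S_N(u;n))$ is $\kappa^n\prod_j(\gamma_j)_n^{\epsilon_j}$ times a polynomial in the harmonic numbers. In this polynomial, the coefficient of $\prod H_n^{(r)}(\gamma)^{k_{r,\gamma}}$ is a nonzero constant times
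\begin{equation}\label{coef}
\lambda\Bigl(R_{N'}(u;n)\prod p_{r,\gamma}^{k_{r,\gamma}}\Bigr)\in\Q(n),\qquad N'=N-\sum r\,k_{r,\gamma}.
\end{equation}
By Lemma \ref{indep}, $\lambda$ vanishes on $\cM_N$ if and only if all these rational functions are zero. This happens if and only if $\lambda$ vanishes on $(\cA\cE)_N$.
\end{proof}

\begin{corollary}
If $u=0$ is the only common complex zero of the $p_{r,\gamma}$, then $h_S(t)$ is a rational function.
\end{corollary}
\begin{proof}
Finitely many of the $p_{r,\gamma}$ already have no other common zero, so $\Q[u]$ is a finite module over the algebra they generate. Its submodule $\cM$ is therefore finite too, and the Hilbert-Serre theorem applies.
\end{proof}

\section{WZ-pairs from Dougall's sum}

We write the WZ-pairs attached to Dougall's sum as a single closed form in the sense of Zeilberger \cite{Zei}, in coordinates that show its symmetry. Let $K$ be the field of rational functions over $\Q$ on the hyperplane $x_1+\dots+x_6=2$, and put
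$$\Lambda=\Bigl\{v\in\Z^6\cup(\tfrac12+\Z)^6:\ \sum v_i=0\Bigr\},\qquad \phi(x;v)=(-1)^{2v_1}\prod_{i<j}(x_i+x_j)_{v_i+v_j}\in K.$$
Then $\phi(x;v+w)=\phi(x;v)\phi(x+v;w)$. For a three-element set $I\subset\{1,\dots,6\}$, let $v_I$ have entries $\frac12$ on $I$ and $-\frac12$ elsewhere. These vectors generate $\Lambda$, and $\phi(x;v_I)=-N_I/D_I$ with
$$N_I=\prod_{i<j,\ i,j\in I}(x_i+x_j),\qquad D_I=\prod_{i<j,\ i,j\notin I}(x_i+x_j-1).$$
We denote the unit vectors by $\varepsilon_i$.

\begin{proposition}\label{form}
There is a unique family $r(x;v)\in K$, $v\in\Lambda$, with $r(x;v_I)=1/D_I$ and
\begin{equation}\label{cocycle}
r(x;v+w)=r(x;v)+\phi(x;v)\,r(x+v;w).
\end{equation}
It is unchanged when the same permutation is applied to $x$ and $v$, and
\begin{equation}\label{root}
r(x;\varepsilon_i-\varepsilon_j)=\frac{x_i-x_j+1}{\prod_{k\ne i,j}(x_k+x_j-1)}.
\end{equation}
The denominator of $r(x;v)$ divides $\prod_{i<j}\prod_{1\le k\le-v_i-v_j}(x_i+x_j-k)$.
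\end{proposition}
\begin{proof}
Define affine maps $T_I$ of $K$ by $(T_Ig)(x)=1/D_I+\phi(x;v_I)g(x+v_I)$. A composite of such maps has the form $g\mapsto\rho+\phi(x;v)g(x+v)$, where $v$ is the sum of the vectors used and $\rho\in K$.

If $J$ is the complement of $I$, then $D_J(x+v_I)=N_I(x)$, so $T_J=T_I^{-1}$. For $I=\{1,2,5\}$ and $J=\{3,4,5\}$, the composite $T_IT_J$ has $v=\varepsilon_5-\varepsilon_6$ and
$$\rho=\frac{(x_1+x_6-1)(x_2+x_6-1)-(x_1+x_5)(x_2+x_5)}{(x_3+x_4-1)\prod_{k\le4}(x_k+x_6-1)}=\frac{x_5-x_6+1}{\prod_{k\le4}(x_k+x_6-1)},$$
where we used $\sum x_i=2$. This is symmetric in $x_1,\dots,x_4$. So $T_I$ and $T_J$ commute whenever $|I\cap J|=1$. Replacing $J$ by its complement covers $|I\cap J|=2$, and thus all the $T_I$ commute.

A composite with $v=0$ is a translation $g\mapsto g+\rho$. As it commutes with $T_I$, we have $\rho(x)=\phi(x;v_I)\rho(x+v_I)$. If $\rho\ne0$, then $\rho(x)/\rho(x+v_I)$ tends to $1$ at infinity along a generic line, while $-N_I/D_I$ does not. Hence $\rho=0$. It follows that in general $\rho$ depends only on $v$, and we call it $r(x;v)$. This proves existence and \eqref{root}. Uniqueness is clear, and it implies the symmetry.

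All poles of $r(x;v)$ lie on hyperplanes $x_i+x_j=\text{const}$. Fix $i,j$. The sublattice $v_i+v_j=0$ is generated by the $v_I$ it contains. So any $v$ is a sum of vectors $v_I$ along which $x_i+x_j$ changes monotonically. Expanding $r(x;v)$ by \eqref{cocycle} along this path, the only poles of the form $x_i+x_j=k$ are simple and have $1\le k\le-v_i-v_j$.
\end{proof}

From now on we put $U=u_1+\dots+u_5$ and
$$x=(\tfrac12+u_1,\dots,\tfrac12+u_5,\ -\tfrac12-U).$$
We name $v\in\Lambda$ by its first five coordinates, and unless stated otherwise indices run from $1$ to $5$. Let
$$s=v_1+\dots+v_5,\qquad m_{ij}=v_i+v_j,\qquad m_i=s-v_i,\qquad C=\{v\in\Lambda:\text{ all }m_{ij}\ge0\}.$$
Each $m_i$ is a sum of two of the $m_{jk}$, so it is a nonnegative integer for $v\in C$. For nonzero $v\in C$ define $S_v(u;n)=r(x;nv)-r(x;(n-1)v)$. By \eqref{cocycle},
\begin{equation}\label{Sv}
S_v(u;n)=R(u;n)\,(-1)^{2nv_1}\frac{\prod_{i<j}(1+u_i+u_j)_{m_{ij}n}}{\prod_i(1+U-u_i)_{m_in}},\qquad R(u;n)=-r(x+nv;-v).
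\end{equation}
By Proposition \ref{form}, the denominator of $R$ does not vanish at $u=0$ when $n\ge1$. Since $(1+\ell)_{mn}=m^{mn}\prod_{k=1}^m(\frac{k+\ell}{m})_n$, the summand $S_v$ has the shape \eqref{general}.

Let $\alpha_i=\varepsilon_i-\varepsilon_6\in C$. The direction $\alpha_1=(1,0,0,0,0)$ gives the slowly convergent series
$$f(u)=\sum_{n\ge1}S_{\alpha_1}(u;n)=\sum_{n\ge1}(2n+u_1+U)\prod_{j=2}^5\frac{(1+u_1+u_j)_{n-1}}{(1+U-u_j)_n},\qquad f(0)=2\zeta(3).$$
This is the series $f(a,b,c,d,e)$ of \cite{Au3}, under the invertible substitution
\begin{equation}\label{dict}
(u_1+u_2,\ u_1+u_3,\ u_1+u_4,\ u_1+u_5,\ u_1+U)=(a+e,\ b+e,\ c+e,\ d+e,\ a+2e).
\end{equation}
Its Taylor coefficients of degree $N$ are multiple zeta values of weight $N+3$ (\cite{Au1}, \cite[Example I]{Au3}).

The differences $F(n,k)$ and $G(n,k)$ of $r(x;nv+k\alpha_1)$, in $k$ and in $n$ respectively, form a WZ-pair with $G(n-1,0)=S_v(u;n)$. By \eqref{root} and the reflection formula, $F$ is, up to a factor free of $n$ and $k$, the seed $\textsf{Dougall5F4}(a,b,c,d;k+e+1)$ of \cite{Au2} with parameters shifted by $nv$. As $F$ is not rational in $k$, it has only one mate $G$ with $G/F$ rational. So the $S_v$ are the summands that the WZ method attaches to this seed.

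\subsection{The boundary term}
The following shows that every element of $V_N(S_v)$ gives an identity.

\begin{proposition}\label{boundary}
For every nonzero $v\in C$ we have $\sum_{n\ge1}S_v(u;n)=f(u)$, uniformly for $u$ near $0$.
\end{proposition}
\begin{proof}
The partial sums are $r(x;nv)$, so it suffices to show that $r(x;w)\to f(u)$ as $w\to\infty$ in $C$. Let $s,m_{ij},m_i$ refer to $w$. With indices modulo $5$ we have $m_i=m_{i+1,i+4}+m_{i+2,i+3}$, and each pair occurs once. Hence $\prod m_{ij}!\le\prod m_i!$, and $\phi(x;w)\ll(1+|w|)^{1/2}$ for small $u$. By \eqref{cocycle} and \eqref{root},
\begin{equation}\label{step}
r(x;w+\alpha_i)-r(x;w)=\phi(x;w)\,\frac{2+u_i+U+w_i+s}{\prod_{j\ne i}(1+U-u_j+m_j)}.
\end{equation}
If $w_i$ is a largest coordinate of $w$, then $m_j\ge w_i\gg|w|$ for $j\ne i$, so \eqref{step} is $O(|w|^{-5/2})$. Thus $f_i(w)=\lim_{k\to\infty}r(x;w+k\alpha_i)$ exists for all $w\in C$, and $r(x;w)=f_i(w)+O(|w|^{-3/2})$ when $w_i$ is largest.

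Replacing $w$ by $w+\alpha_j$ changes $r(x;w+k\alpha_i)$ by $O(k^{-3/2})$, again by \eqref{step}. The same is true for $w+v_I$ if $i\in I$, $6\notin I$ and $w_1,\dots,w_5\ge1$, because then $D_I(x+w+k\alpha_i)\gg k^2$. These moves and their inverses connect every $w\in C$ to $0$, so $f_i(w)=f_i(0)$. Taking $w=(k,\dots,k)$ and $k\to\infty$ gives $f_i(0)=f_1(0)=f(u)$.
\end{proof}

\section{Examples with a product formula}

Call the sets of indices on which $v_1,\dots,v_5$ take a common value the \textit{blocks} of $v$. Let $\cB$ be the ring of polynomials in $u$ that are symmetric within each block, and let $\fm$ be its ideal of positive-degree elements. For $m\ge1$ put
$$P_{r,m}=\sum_{m_{ij}=m}(u_i+u_j)^r-\sum_{m_i=m}(U-u_i)^r\in\cB.$$
For the summand $S_v$ we have $p_{r,\gamma}=\sum_m m^{-r}P_{r,m}$, where $m$ runs over the multiples of the denominator of $\gamma$. This system is triangular, so $\cA$ is generated by the $P_{r,m}$. By the symmetry in Proposition \ref{form}, $\cE\subset\cB$. Also $1\in\cE$, because $f(0)\ne0$. Theorem \ref{module} now gives
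\begin{equation}\label{sandwich}
\cA\subset\cM\subset\cB.
\end{equation}

\begin{theorem}\label{main}
Let $v\in C$ have blocks of sizes $\lambda_1,\dots,\lambda_l$. Suppose that no permutation of $v$ is a multiple of $(1,0,0,0,0)$ or of $(3,1,1,1,-1)$. Then $\cA=\cM=\cB$, and therefore
$$h_{S_v}(t)=\prod_{i=1}^{l}\frac{1}{(1-t)(1-t^2)\cdots(1-t^{\lambda_i})}.$$
\end{theorem}
\begin{proof}
By \eqref{sandwich}, it is enough to show that the $P_{r,m}$ span $\fm/\fm^2$. We verify this in the appendix.
\end{proof}

The first excluded ray is the original series $f$. The second is treated in Example \ref{ex3}. Replacing $v$ by a positive integer multiple only groups consecutive terms, so there we take the primitive vector.

\begin{example}\label{ex1}
For $v=(\frac12,\frac12,\frac12,\frac12,-\frac12)$, in the parameters \eqref{dict},
$$S_v=\frac{(-1)^{n-1}P\,(1-d)_{n-1}(1+a+e)_{n-1}(1+b+e)_{n-1}(1+c+e)_{n-1}(1+a-b-d)_{n-1}(1+a-c-d)_{n-1}}{(1+e)_n(1+a-b+e)_n(1+a-c+e)_n(1+a-b-c-d)_n(1+a-d+e)_{2n}},$$
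where $P=(n+a+e)(n+b+e)(n+c+e)+(n+a-b-c-d)(2n+a-d+e)(2n+a+2e)$.
\end{example}
\begin{proof}
Write $-v=v_{\{1,5,6\}}-\alpha_1$. Then \eqref{cocycle} and \eqref{root} give
$$r(x+nv;-v)=\frac{\prod_{j=2}^4(n+u_1+u_j)+(n+U-u_1)(2n+U-u_5)(2n+U+u_1)}{\prod_{i<j\le4}(n+u_i+u_j)}.$$
Now substitute in \eqref{Sv}.
\end{proof}

This is the summand of \cite[Example I]{Au3}. At $u=0$ it gives Ap\'ery's series.

\begin{example}\label{ex2}
For $v=(\frac12,\frac12,\frac12,\frac12,\frac12)$, formula \eqref{Sv} reads
$$S_v=(-1)^nR(u;n)\,\frac{\prod_{i<j}(1+u_i+u_j)_n}{\prod_i(1+U-u_i)_{2n}}.$$
\end{example}

This is the five-parameter form of the Amdeberhan-Zeilberger series (\cite[Theorem 31]{CZ}, \cite{Au1}, \cite[Example III]{Au3}).

\begin{corollary}[Conjectures in \cite{Au3}]
Formulas \eqref{conjA} and \eqref{conjB} hold.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main}. Example \ref{ex2} has one block of size $5$, and Example \ref{ex1} has blocks of sizes $4$ and $1$.
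\end{proof}

The identities regarded as generators in \cite{Au3} can now be characterized.

\begin{corollary}
Let $v$ be as in Theorem \ref{main} and $N\ge1$. The elements of $V_N(S_v)$ that contain no products of harmonic numbers form a space of dimension $\#\{i:\lambda_i\ge N\}$.
\end{corollary}
\begin{proof}
We have $V_N(S_v)\cong\cB_N^*$. By \eqref{coef} and Lemma \ref{indep}, the condition says that the functional vanishes on $\fm^2$. The space $(\fm/\fm^2)_N$ has one basis element for each block of size at least $N$.
\end{proof}

In Example \ref{ex2} there is thus one such identity for each $N\le5$, and none afterwards. For $2\le N\le5$, reducing $P_{N,1}$ and $P_{N,2}$ modulo $\fm^2$ shows that its harmonic part is proportional to
$$(5-2^{N-1})H_n^{(N)}-(-1)^NH_{2n}^{(N)}.$$
The case $N=5$ is the combination in the series for $\zeta(5,3)$ quoted at the beginning.

\section{Examples without a product formula}

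\begin{example}\label{ex3}
For $v=(\frac32,\frac12,\frac12,\frac12,-\frac12)$,
$$h_{S_v}(t)=\frac{1-t^2(1-t)^2}{(1-t)^3(1-t^2)(1-t^3)}=1+3t+6t^2+13t^3+23t^4+\cdots.$$
\end{example}
\begin{proof}
Write $u_j=y+\beta_j$ for $j=2,3,4$, with $\sum\beta_j=0$. Put $q_r=\sum\beta_j^r$, $p=u_1+3y$ and $\ell=u_5+y$. Then $\cB=\Q[p,\ell,y,q_2,q_3]$, and
\begin{gather*}
P_{r,3}=-p^r,\qquad P_{r,2}=\sum_j(p-2y+\beta_j)^r-\sum_j(p-2y+\ell-\beta_j)^r,\\
P_{r,1}=\sum_j(2y-\beta_j)^r+(p+\ell-4y)^r-(2y+\ell)^r.
\end{gather*}
Let $\mathcal I=(\ell,q_3)\subset\cB$. Reduction modulo $\mathcal I$ is restriction to $\ell=0$, $(\beta_2,\beta_3,\beta_4)=(0,\beta,-\beta)$. On this subspace use the coordinates $\theta_1=p-4y$ and $\theta_{2},\theta_3=2y\pm\beta$. There $P_{r,2}=0$, $P_{r,1}=\theta_1^r+\theta_2^r+\theta_3^r$ and $p=\theta_1+\theta_2+\theta_3$. So $\cA$ maps onto the ring $\mathcal S$ of symmetric polynomials in the $\theta_i$, and
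$$\cB/\mathcal I=\mathcal S\oplus\mathcal S\theta_1\oplus\mathcal S\theta_1^2.$$
We claim that $\cM$ is the preimage of $\mathcal S\oplus\mathcal S\theta_1$. The formula follows by subtracting the Hilbert series of $\mathcal S\theta_1^2$ from that of $\cB$.

We first compute $R$ on the subspace. Put $\tau_i=n+\theta_i$, $\sigma=\tau_1+\tau_2+\tau_3$ and $X=x+nv$. For $j=2,3,4$, the numbers $X_1+X_j-1$ are $\tau_1+\tau_2$, $\tau_1+\tau_3$ and their mean, and so are the numbers $-X_j-X_6$. This mean equals $\frac12(X_1-X_6-1)$. The numbers $X_j+X_k-1$ with $2\le j<k\le4$ are $\tau_2$, $\tau_3$ and their mean. Finally $X_1+X_5-1=\tau_1$ and $X_5+X_6=-\sigma$. Following the path $-v=-\alpha_1-\alpha_1+v_{\{1,5,6\}}$, we get
\begin{align*}
R&=\frac{2}{\tau_1(\tau_1+\tau_2)(\tau_1+\tau_3)}+\frac{2\sigma}{\tau_1(\tau_1-1)}\Bigl(\frac1{(\tau_1+\tau_2-1)(\tau_1+\tau_3-1)}-\frac{\sigma-1}{\tau_2\tau_3(\tau_2+\tau_3)}\Bigr)\\
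&=-\frac{2}{\tau_1\tau_2\tau_3}\Bigl(\frac{\tau_1\tau_2\tau_3+\sigma^2\tau_1}{\prod_{i<j}(\tau_i+\tau_j)}+\frac{\sigma(\sigma-1)(\sigma-1-\tau_1)}{\prod_{i<j}(\tau_i+\tau_j-1)}\Bigr).
\end{align*}
For the second line use $(\tau_1+\tau_2-k)(\tau_1+\tau_3-k)=(\tau_1-k)(\sigma-k)+\tau_2\tau_3$ with $k=0,1$.

The last expression is linear in $\tau_1$, with coefficients symmetric in the $\tau_i$. Hence $\cE$, and with it $\cM$, maps into $\mathcal S\oplus\mathcal S\theta_1$. The coefficient of $\tau_1$ is nonzero at $\tau_1=\tau_2=\tau_3=1$. Since $p,\ell\in\cA$, this gives $y\in\cM$. So $\cA+\cA y\subset\cM$, and $\cM$ maps onto $\mathcal S\oplus\mathcal S\theta_1$.

It remains to show $\mathcal I\subset\cM$. From $P_{1,2}$ and $P_{2,2}$ we get $\ell,\ell y\in\cA$. Modulo $\ell\cB$ we have $P_{3,2}\equiv2q_3$ and $P_{4,2}\equiv8(p-2y)q_3$, so $q_3,q_3y\in\cA+\ell\cB$. In particular $\mathcal I$ is generated by elements of $\cA$, and induction on the degree gives $\cB=\cA+\cA y+\cA y^2$. Therefore $\ell\cB\subset\cA+\cA y$, and then $q_3\cB\subset\cA+\cA y+\ell\cB\subset\cM$.
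\end{proof}

At $u=0$ this is Amdeberhan's series \cite{Am}
$$\sum_{n\ge1}\frac{(-1)^{n-1}n!^3}{(3n)!}\,\frac{56n^2-32n+5}{n^3(2n-1)^2}=4\zeta(3),$$
and the WZ-pair is the one called $F_2$ in \cite[Section 1.2]{Au3}. Its Hilbert series vanishes at the golden ratio, so it is not the Hilbert series of a polynomial ring.

We end with an expansion at half-integer parameters. Let $S(a,b,c,d,e;n)$ be the summand of Example \ref{ex1}, and put
$$S^*=(\tfrac12+d+e)\,S(a,d+\tfrac12,c,b,e;n).$$
This is the summand $S_1$ of \cite[Example II]{Au3}.

\begin{example}\label{ex4}
We have
$$h_{S^*}(t)=\frac1{(1-t)^3(1-t^2)^2}-\frac{t^2}{1-t}=1+3t+7t^2+15t^3+29t^4+49t^5+79t^6+\cdots.$$
\end{example}
\begin{proof}
Use the coordinates
$$h=\tfrac{a-b+e}2,\quad y=a-b-d-h,\quad w=\tfrac{b-c+e+y}2,\quad\delta_1=\tfrac{a-c}2,\quad\delta_2=\tfrac{b+c+e}2.$$
In the shape \eqref{general}, the linear forms of $S^*$ are
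$$\begin{array}{c|c|c}
\gamma&\text{numerator}&\text{denominator}\\ \hline
1&h\pm\delta_1\pm\delta_2&h,\quad h+w-\frac y2\pm\delta_1\\[2pt]
\frac12&h\pm y&h,\quad h+w+\frac y2\pm\delta_2
\end{array}$$
and, with $\nu=n+h$,
$$R=-\frac{(\nu^2+\delta_2^2-\delta_1^2)(\nu-y+\frac12)+2\nu\bigl((\nu+w+\frac y2-\frac12)(2\nu+w-\frac y2)-\delta_2^2\bigr)}{(\nu+y-\frac12)\prod(\nu\pm\delta_1\pm\delta_2)}.$$
Thus $\cM\subset\cB'[z]$, where $z=h+y$ and $\cB'=\Q[w,y,\delta_1^2,\delta_2^2]$. The two linear power sums are $\pm z-2w$, so $z,w\in\cA$. The derivative $\partial_h$ preserves $\cA$. It preserves $\cE$ as well, since $\partial_hR=\partial_nR$. Being stable under $z$ and $\partial_h$, the module $\cM$ equals $\cM'[z]$, where $\cM'$ is its image under $z=0$. We set $h=-y$ from now on, and show that $\cB'/\cM'$ is one-dimensional and lies in degree $2$.

The $p_{r,1/2}$ generate the same algebra as the coefficients of the expansion at $T=\infty$ of
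$$\frac{(T-y)\bigl((T+w-\frac y2)^2-\delta_2^2\bigr)}{T-2y}=T^2+2wT+g+\frac{L}{T-2y},$$
where $g=w^2+wy+\frac54y^2-\delta_2^2$ and $L=y^3+2wy^2+gy$. So $\cA$ contains $g$ and all $Ly^j$. It also contains $k=\delta_1^2+\frac74y^2+5wy$, because $p_{2,1}=2k+2w^2-4g$. The ring $\cB'$ is free over $\cA^0=\Q[w,g,k,L]$ with basis $1,y,y^2$.

Modulo $(w,g,k,y^3)$, direct substitution gives
$$R\equiv-\frac{(5n^3-\frac32n^2)-(15n^2-\frac72n)y+(15n-\frac12)y^2}{(n-\frac12)(n^4-4n^3y+7n^2y^2)}\equiv-\frac{10n-3}{n^2(2n-1)}-\frac{5}{n^3}\,y.$$
The elements of $\cA$ of degree $1$ and $2$ vanish modulo this ideal. Hence $1,y\in\cM'$ and $y^2\notin\cM'$, and so
$$\cM'=\cA^0\oplus\cA^0y\oplus Jy^2$$
for a proper ideal $J$ of $\cA^0$. We already know that $L\in J$. Next,
\begin{align*}
p_{3,1}&=12wy^2+(18g-3k+27w^2)y-6L-6wk-2w^3,\\
p_{4,1}&\equiv20(g+k)y^2-12Ly+2k^2-24gk+4g^2\pmod w.
\end{align*}
The elements $p_{3,1}$, $y\,p_{3,1}$ and $p_{4,1}$ of $\cM'$ show in turn that $w$, $6g-k$ and $g+k$ lie in $J$. Therefore $J=(w,g,k,L)$, as required.
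\end{proof}

The seven coefficients displayed in Example \ref{ex4} agree with the table in \cite{Au3}.

\appendix
\section{Proof of Theorem \ref{main}}

We show that the $P_{r,m}$ span $(\fm/\fm^2)_r$ for every $r$. Order the coordinates so that $v_1\ge\dots\ge v_5$. Then $v_4\ge|v_5|$. Since $v$ is not a multiple of $(1,0,0,0,0)$, we have $v_2>0$.

\begin{lemma}
The $P_{r,m}$ span $(\fm/\fm^2)_r$ for $r\ge2$.
\end{lemma}
\begin{proof}
A basis of this space is given by $q_a=\sum_{v_i=a}u_i^r$, where $a$ runs over the values taken at least $r$ times by $v$. Such values are nonnegative. Modulo $\fm^2$, the binomial theorem shows that $P_{r,m}$ is the coefficient of $X^m$ in $\sum_aq_aT_a$, where
$$T_a=X^a\sum_{j=1}^5X^{v_j}-2^{r-1}X^{2a}-(-1)^rX^{s-a}.$$
So we need the $T_a$ to be linearly independent modulo constants.

First, no $T_a$ is constant. If $a=0$, then all $v_j\ge0$ and $s>v_1$, so the term $X^s$ survives. If $a>0$, we look at $T_a'(1)$. For even $r$ it equals $(6-2^r)a$. For $r=3$ it equals $2s-4a\ge2a$, and for $r=5$ it equals $-18a$. None of these is zero.

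Two values $a<c$ can occur only when $r=2$. Then $v$ is a permutation of $(a,a,c,c,e)$ with $e\ge-a$, and
$$T_a=2X^{a+c}+X^{a+e}-X^{a+2c+e},\qquad T_c=2X^{a+c}+X^{c+e}-X^{2a+c+e}.$$
The exponent $a+2c+e$ is larger than the other five, which gives the independence.
\end{proof}

\begin{lemma}
The $P_{1,m}$ span $\cB_1$.
\end{lemma}
\begin{proof}
Let $u\in\Q^5$ be constant on blocks, with $P_{1,m}(u)=0$ for all $m\ge1$. We have to show $u=0$. The polynomial
$$\Psi(X)=\sum_{i<j}(u_i+u_j)X^{m_{ij}}-\sum_i(U-u_i)X^{m_i}$$
is constant, and $\Psi(1)=0$. So $\Psi=0$.

Every $m_i$ is at least $m_{23}+m_{45}>m_{45}$. Hence the coefficient of $X^{m_{45}}$ is a positive multiple of $u_4+u_5$, and $u_4+u_5=0$. Similarly, as $m_{12}$ is the largest of the $m_{ij}$,
\begin{equation}\label{top}
m_i>m_{12}\quad\text{implies}\quad u_i=U.
\end{equation}
We claim that $U=u_4=u_5=0$.
\begin{itemize}
\item If $m_{35}>0$, then \eqref{top} applies to $i=4,5$, and the claim follows.
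\item If $m_{34}=0$, then $v_3=v_4=v_5=0$, so $u_3=u_4=u_5=0$. The coefficient of $X^s$ is $-2U$, so $U=0$.
\item Otherwise $v_3=v_4=-v_5=c>0$. By \eqref{top}, $u_5=U$, so $u_3=u_4=-U$ and $u_1+u_2=2U$. If $v_2>c$, the coefficient of $X^{m_{12}}$ is $-2U$. If $v_2=c$, then $u_2=-U$, $u_1=3U$ and $\Psi=4U(X^{v_1-c}-X^{2c})$, where $v_1\ne3c$ by hypothesis. In both cases $U=0$.
\end{itemize}
With the claim, the equation becomes
$$\Psi=\sum_{i\le3}u_i\bigl(X^{v_i+v_4}+X^{v_i+v_5}+X^{m_i}-X^{m_i-m_{45}}\bigr)=0.$$
If $m_{45}=0$, this says $\sum_{i\le3}u_iX^{v_i}=0$, and so $u=0$. If $m_{45}>0$, then \eqref{top} gives $u_3=0$, so $u_2=-u_1$. Now $0=\Psi'(1)=2u_1(v_1-v_2)$. Either $u_1=0$, or $v_1=v_2$ and hence $u_1=u_2$. In both cases $u=0$.
\end{proof}

The two lemmas complete the proof of Theorem \ref{main}.

\end{document}
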